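# A short self-contained derivation of the dynamic von Kármán plate equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Mora and Müller proved that low-energy solutions of three-dimensional nonlinear elastodynamics in a thin plate converge to solutions of the dynamic von Kármán equations or, at smaller energies, of the linear plate equation. We give a short proof covering both regimes and both types of boundary conditions. It uses only textbook analysis. In particular, the geometric rigidity theorem is not assumed: the case needed is proved in under a page.

## 1. Introduction

### Known results

The theorem below is due to Abels, Mora and Müller [1, Theorem 2.1]. Their seven-step proof is written out for clamped plates in the von Kármán regime. It uses:

- the rigidity theorem of Friesecke, James and Müller [6], whose proof involves Lipschitz truncation, harmonic replacement and a weighted Poincaré inequality;
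- results on plates from [7], [8] and [9];
- Simon's compactness criterion [12].

The later extensions to shells [10] and to atomistic plates [3] follow the same strategy. I know of no earlier proof simpler than that of [1].

### What is new

The contribution is the proof. It assumes none of the results just listed. Its deepest input is the linear Korn inequality on a cube, and it treats all cases at once.

| Task | In [1] | Here |
|---|---|---|
| Rigidity | Quoted from [6] | Proved near the identity by a stopping time. The boundary conditions make this case sufficient. |
| Strain and stress | A field of rotations, difference quotients, and lemmas from [7, 9] | One linear mollification and a pointwise Taylor estimate |
| Compactness in time | Time translates in $H^{-1}$, and [12] | Arzelà–Ascoli for the deflection, which determines the limit gradient at each fixed time |
| Plate equation | Separate moment equations and an estimate of the skew part of the stress | One test function and one exact identity, (17) |
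| Initial conditions | A second compactness argument in $H^{-3}$, and [8] | By-products of the previous two rows |
| Clamped conditions | Traces of moments of the displacement | Extension by zero |

Several ingredients are borrowed. Lemma 1 is a case of Reshetnyak's theorem [11], proved by the classical cofactor argument. The stopping time is that of Calderón and Zygmund [4]. Mollification at the scale of the thickness comes from [7]. The scaled displacements and the Kirchhoff–Love test functions are classical [5]. Parts (a) and (c) of Lemma 4 are used in [9].

The estimate in Proposition 2 is a special case of [6]. Borken [2] has recently characterized the manifolds of matrices that satisfy such estimates. I have not compared Section 3 with his proofs, and I claim no priority for the idea of combining compactness with a linear estimate.

## 2. Statement

Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain. Put $\Omega=\omega\times(-\frac12,\frac12)$, $x=(x',x_3)$ and $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$. For a $3\times3$ matrix $F$, let $|F|$ be its Frobenius norm, $F''$ its upper left $2\times2$ block, and $d(F)=\operatorname{dist}(F,SO(3))$. We write $\|\cdot\|$ for the $L^2$ norm in space and $\langle f\rangle_Q$ for the mean of $f$ over $Q$.

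**The material.** The energy density $W:\mathbb R^{3\times3}\to[0,\infty)$ is differentiable, is $C^2$ near $SO(3)$, and vanishes on $SO(3)$. For some $c,C>0$, all $F$ and all $R\in SO(3)$,
$$W(RF)=W(F),\qquad W(F)\ge c\,d(F)^2,\qquad |DW(F)|\le C(1+|F|).$$
Let $\mathcal L=D^2W(I)$ and $Q_3(Z)=\mathcal LZ:Z$. Let $\mathcal L_2$ be the self-adjoint operator of the quadratic form
$$Q_2(Y)=\mathcal L_2Y:Y=\min_{Z''=Y}Q_3(Z).$$

**Boundary conditions.** There are two cases.

- *Clamped.* A field in $H^1(\Omega;\mathbb R^3)$ is *admissible* if it vanishes on $\partial\omega\times(-\frac12,\frac12)$. We set $X_k=H^k_0(\omega)$.
- *Periodic.* Here $\omega=(-L,L)^2$, and a field in $H^1(\Omega;\mathbb R^3)$ is *admissible* if it is periodic in $x'$. We set $X_k=H^k_{\rm per}(\omega)$.

**Scaling.** Fix $\alpha\ge3$ and put
$$\delta=h^{\alpha-2},\qquad \varepsilon=h\delta=h^{\alpha-1},\qquad \lambda=\lim_{h\to0}\frac\delta h=\begin{cases}1,&\alpha=3,\\0,&\alpha>3.\end{cases}$$
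We take $h\le1$, so that $\delta\le h$ and $\varepsilon\le h^2$.

**Solutions.** Let $T\in(0,\infty]$, $J=[0,T]\cap\mathbb R$ and $g\in L^2(0,T;L^2(\omega))$. For each small $h$, let
$$y^h\in L^2_{\rm loc}(J;H^1(\Omega;\mathbb R^3)),\qquad \partial_ty^h\in L^2_{\rm loc}(J;L^2),\qquad \partial_t^2y^h\in L^2_{\rm loc}(J;H^{-1}),$$
with initial values $y^h(0)\in H^1$ and $\partial_ty^h(0)\in L^2$. Assume that $y^h(t)-(x',hx_3)$ is admissible for a.e. $t$, and that for every admissible $\Phi$
$$h^2\frac{d}{dt}\int_\Omega\partial_ty^h\cdot\Phi+\int_\Omega DW(\nabla_hy^h):\nabla_h\Phi=h^\alpha\int_\Omega g\,\Phi_3\quad\text{in }\mathcal D'(0,T).\tag{1}$$
Assume also that the energy $\mathcal E^h=\int_\Omega\big(\frac{h^2}2|\partial_ty^h|^2+W(\nabla_hy^h)\big)$ satisfies
$$\mathcal E^h(0)\le C\varepsilon^2,\qquad \mathcal E^h(t)\le\mathcal E^h(0)+h^\alpha\int_0^t\!\!\int_\Omega g\,\partial_ty^h_3\quad\text{for a.e. }t.\tag{2}$$
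The solutions in [1] satisfy these hypotheses. There the data are written $y^h(0)=\bar w^h(x',hx_3)$ and $h\,\partial_ty^h(0)=\hat w^h(x',hx_3)$.

In the clamped case put $c^h=0$. In the periodic case the plate is free to translate, and we put
$$c^h(t)=\big(\langle (y^h)'(t)-x'\rangle_\Omega,\ \langle y^h_3(0)\rangle_\Omega\big).$$
Define the displacement and its scaled averages by
$$\xi^h=y^h-(x',hx_3)-c^h,\qquad u^h=\frac1\varepsilon\int_{-1/2}^{1/2}(\xi^h)'\,dx_3,\qquad v^h=\frac1\delta\int_{-1/2}^{1/2}\xi^h_3\,dx_3 .$$

**Theorem.** *As $h\to0$, $y^h-c^h\to(x',0)$ strongly in $L^\infty_{\rm loc}(J;H^1(\Omega))$. Every sequence $h\to0$ has a subsequence along which*
$$u^h\overset{*}{\rightharpoonup}u\ \text{ in }L^\infty_{\rm loc}(J;H^1(\omega)),$$
$$v^h\to v\quad\text{and}\quad\partial_tv^h\overset{*}{\rightharpoonup}\partial_tv\ \text{ in }L^\infty_{\rm loc}(J;L^2(\omega)),$$
$$v^h(0)\to v_0\ \text{ in }H^1(\omega),\qquad \partial_tv^h(0)\rightharpoonup v_1\ \text{ in }L^2(\omega).$$
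*The limits satisfy*
$$u\in L^\infty_{\rm loc}(J;X_1^2),\qquad v\in L^\infty_{\rm loc}(J;X_2)\cap W^{1,\infty}_{\rm loc}(J;L^2),\qquad\partial_tv\in C(J;X_2^*),$$
*with $v(0)=v_0$ and $\partial_tv(0)=v_1$. Setting $N=\mathcal L_2(\operatorname{sym}\nabla u+\frac\lambda2\nabla v\otimes\nabla v)$, we have*
$$\partial_t^2v+\tfrac1{12}\operatorname{div}\operatorname{div}\mathcal L_2\nabla^2v-\lambda\operatorname{div}(N\nabla v)=g,\qquad\operatorname{div}N=0\tag{3}$$
*in the weak sense. For each $T'\in J$, the test functions are $L^2(0,T';X_2)\cap H^1_0(0,T';L^2)$ for the first equation and $L^2(0,T';X_1^2)$ for the second. If $\alpha>3$, then $u=0$, and so the whole family $u^h$ converges.*

The spaces $X_k$ encode the limiting boundary conditions. Continuity of $\partial_tv$ in $X_2^*$ implies the continuity in $H^{-3}(\omega)$ stated in [1].

**Remark on the periodic case.** The statement in the arXiv version of [1] omits $c^h$, but some normalization is necessary. For $g=0$, both $(x',hx_3)+e_3$ and $(x',hx_3)+\delta te_1$ satisfy all the hypotheses. Without $c^h$, the first does not converge to $(x',0)$, and the second gives $u^h=te_1/h$.

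Nothing is lost by subtracting $c^h$. Taking $\Phi=e_1,e_2$ in (14) below shows that $c^h$ is affine in $t$, and that $c^h\equiv0$ if the initial displacement and the initial in-plane velocity have mean zero. More generally, the unnormalized averages can converge only if their means $(c^h)'/\varepsilon$ and $c^h_3/\delta$ do. These can then be added back without affecting (3).

## 3. Rigidity near the identity

We begin with two pointwise inequalities:
$$|\operatorname{sym}(F-I)|\le d(F)+2|F-I|^2,\tag{4}$$
$$|F-I|\le C\big(d(F)+|(F-I)e_1|+|(F-I)e_2|\big).\tag{5}$$
To prove them, let $R$ be a rotation nearest to $F$. Then (4) follows from $|R-I|\le2|F-I|$ and the identity
$$\operatorname{sym}(R-I)=-\tfrac12(R-I)^T(R-I).\tag{6}$$
Inequality (5) follows from $Re_3=Re_1\times Re_2$, which gives $|Re_3-e_3|\le|Re_1-e_1|+|Re_2-e_2|$.

A *gradient* on a cube $Q\subset\mathbb R^3$ means a field $\nabla y$ with $y\in H^1(Q;\mathbb R^3)$.

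**Lemma 1.** *Let $F_k$ be gradients on $Q$ with $\langle|F_k-I|^2\rangle_Q\le1$ and $\|d(F_k)\|\to0$. Then a subsequence converges in $L^2(Q)$ to a constant rotation.*

*Proof.* Pass to a subsequence with $F_k\rightharpoonup F=\nabla y$. The $2\times2$ minors of a gradient have the form $\partial_i(a\,\partial_jb)-\partial_j(a\,\partial_ib)$. Hence $\operatorname{div}\operatorname{cof}F=0$ and, by Rellich's theorem, $\operatorname{cof}F_k\to\operatorname{cof}F$ in distributions. Since $\operatorname{cof}R=R$ on $SO(3)$,
$$|\operatorname{cof}F_k-F_k|\le C\big(d(F_k)+d(F_k)^2\big)\to0\quad\text{in }L^1.$$
Thus $F=\operatorname{cof}F$. So $y$ is harmonic, hence smooth, and $F^TF=(\det F)I$.

Taking determinants shows that at each point either $F\in SO(3)$ or $F=0$. By continuity, one alternative holds throughout $Q$. The second is excluded because $\langle|F-I|^2\rangle_Q\le1$. So $|F|^2=3$, and $2|\nabla F|^2=\Delta|F|^2=0$. Finally, $\big||F_k|-\sqrt3\big|\le d(F_k)$ gives $\|F_k\|\to\|F\|$, so the convergence is strong. ∎

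**Proposition 2.** *There are $\kappa,C>0$ such that, for every cube $Q$ and every gradient $F$ on $Q$ with $\langle|F-I|^2\rangle_Q\le\kappa$,*
$$\min_{R\in SO(3)}\int_Q|F-R|^2\le C\int_Qd(F)^2.$$

*Proof.* Korn's inequality states that $\int_Q|\nabla w|^2\le c_K\int_Q|\operatorname{sym}\nabla w|^2$ whenever $\int_Q\nabla w$ is symmetric. The constant $c_K\ge1$ is the same for all cubes. Set $\kappa=1/(16c_K)$.

We claim that there is $C_1\ge2$ such that
$$\int_q|\operatorname{sym}(F-I)|^2\le C_1\int_qd(F)^2+8\kappa\int_q|F-I|^2\tag{7}$$
for every cube $q$ and every gradient $F$ with $\kappa\le\langle|F-I|^2\rangle_q\le8\kappa$. By scaling, we may take $q$ to be the unit cube. Suppose that $F_k$ violates (7) with $C_1=k$. The left side is at most $8\kappa$, so $\|d(F_k)\|\to0$. Lemma 1 gives a rotation $R$ with
$$\kappa\le|R-I|^2\le8\kappa,\qquad|\operatorname{sym}(R-I)|^2\ge8\kappa|R-I|^2.$$
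But (6) gives $|\operatorname{sym}(R-I)|^2\le\frac14|R-I|^4\le2\kappa|R-I|^2$. This contradiction proves the claim.

Now let $F$ be as in the proposition. Replace $F$ by $R^TF$, where $R$ attains the minimum. The hypothesis is preserved, and the minimum is now attained at $I$. Varying the rotation shows that $\int_QF$ is symmetric.

Consider the maximal dyadic subcubes of $Q$ on which the mean of $|F-I|^2$ exceeds $\kappa$. They are disjoint. Each has a parent on which the mean is at most $\kappa$, so its own mean is at most $8\kappa$, and (7) holds on it. Outside their union, $|F-I|^2\le\kappa$ a.e. by Lebesgue's differentiation theorem. There the inequality between the integrands in (7) holds pointwise, by (4).

Adding up, we get (7) with $Q$ in place of $q$. Korn's inequality now gives
$$\int_Q|F-I|^2\le c_KC_1\int_Qd(F)^2+\frac12\int_Q|F-I|^2.\qquad∎$$

## 4. The plate at a fixed time

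For an admissible displacement $\xi$, put $F=I+\nabla_h\xi$ and $U=(\xi'/\varepsilon,\ \xi_3/\delta)$. Then
$$H:=\frac{F-I}{\delta}=\begin{pmatrix}h\nabla'U'&\partial_3U'\\(\nabla'U_3)^T&h^{-1}\partial_3U_3\end{pmatrix}.\tag{8}$$
For functions $v,\phi$ of $x'$, we use the notation and identity
$$A(v)=\begin{pmatrix}0&-\nabla v\\(\nabla v)^T&0\end{pmatrix},\qquad\big(A(\phi)A(v)\big)''=-\nabla\phi\otimes\nabla v.\tag{9}$$

**Proposition 3.** *Let $\xi^h$ be admissible, with $\|d(F^h)\|\le M\varepsilon$, along a sequence $h\to0$. There are $h_1,C>0$, depending only on $M$ and $\omega$, such that the following hold.*

*(a) For $h\le h_1$, we have $\|H^h\|+h^{-1}\|\operatorname{sym}H^h\|+\|\nabla U^h\|\le C$.*

*(b) If $\int U_3^h\,dx_3\to v$ in $L^2(\omega)$, then $v\in X_2$, $\|\nabla v\|_{H^1}\le C$, and $H^h\to A(v)$ strongly in $L^2(\Omega)$.*

*Proof.* In the clamped case, extend $\xi^h$ by zero to a square containing $\overline\omega$, and then periodically. In both cases we now work on $D=\mathbb T\times(-\frac12,\frac12)$, where $\mathbb T$ is a fixed flat torus. We drop the index $h$ and write $d=d(F)$. For $a\in\mathbb T$, let
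$$P_a=\big(a+(-\tfrac h2,\tfrac h2)^2\big)\times(-\tfrac12,\tfrac12).$$
The map $x\mapsto(x',hx_3)$ turns $P_a$ into a cube and $F$ into a gradient.

*Step 1: $F$ is near $I$ on every $P_a$.* For $\beta=1,2$,
$$|(F-I)e_\beta|^2=|Fe_\beta|^2-1-2\partial_\beta\xi_\beta\le2d+d^2-2\partial_\beta\xi_\beta.$$
Integrate over the strip of width $h$ that contains $P_a$ and runs around the torus in direction $e_\beta$. The last term integrates to zero. By Cauchy–Schwarz, the others contribute at most $C(h^{1/2}\varepsilon+\varepsilon^2)\le Ch^{5/2}$. Since $|P_a|=h^2$, inequality (5) gives $\langle|F-I|^2\rangle_{P_a}\le Ch^{1/2}$. This is at most $\kappa$ for small $h$.

*Step 2: mollification.* By Proposition 2,
$$\int_{P_a}\int_{P_a}|F(x)-F(z)|^2\,dx\,dz\le Ch^2\int_{P_a}d^2.$$
Integrate over $a\in\mathbb T$. Two points with $|x'-z'|\le h/2$ lie together in $P_a$ for a set of $a$ of measure at least $h^2/4$. Dividing by $\delta^2$, we obtain
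$$\iint_{|x'-z'|\le h/2}|H(x)-H(z)|^2\,dx\,dz\le Ch^2\varepsilon^2/\delta^2=Ch^4.$$
Let $\rho_h$ be a standard planar mollifier supported in the disc of radius $h/2$, and set $B(x')=\int_D\rho_h(x'-z')H(z)\,dz$. Since $\int\rho_h=1$ and $\int\nabla\rho_h=0$,
$$|B(x')-H(x)|^2+h^2|\nabla B(x')|^2\le\frac C{h^2}\int_{|x'-z'|\le h/2}|H(z)-H(x)|^2\,dz.$$
Therefore
$$\|H-B\|\le Ch,\qquad\|\nabla B\|\le C.\tag{10}$$

*Step 3: proof of (a).* The first two columns of $H$ are derivatives of periodic functions. So they have mean zero, and so do those of $B$. By (10) and Poincaré's inequality, these columns are bounded in $L^2$. Now (5) gives $\|H\|\le C$. Hence $B$ is bounded in $H^1(\mathbb T)\subset L^4(\mathbb T)$.

Apply (4) to $I+\delta B$, and use $d(I+\delta B)\le d+\delta|H-B|$. This gives
$$|\operatorname{sym}H|\le d/\delta+2|H-B|+2\delta|B|^2,$$
so $\|\operatorname{sym}H\|\le Ch$. Integration by parts on $\mathbb T$ and (8) give
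$$\|\nabla'U'\|^2+\|\operatorname{div}'U'\|^2=2\|\operatorname{sym}\nabla'U'\|^2\le C.$$
The other derivatives of $U$ are bounded by (8).

*Step 4: proof of (b).* By (10) and Rellich's theorem, every subsequence of $H^h$ has a further subsequence converging in $L^2(D)$ to some $A=A(x')$ with $\|A\|_{H^1(\mathbb T)}\le C$. By (a) and (8), $A$ is skew, $A''=0$, and $A_{3\beta}=\partial_\beta v$. Thus $A=A(v)$, and the whole sequence converges. In particular $v\in H^2(\mathbb T)$. In the clamped case $v$ vanishes outside the Lipschitz domain $\omega$, so $v\in H_0^2(\omega)$. ∎

## 5. The stress

Since $W$ is minimal on $SO(3)$, we have $DW(e^{sK})=0$ for every skew $K$. Differentiating gives $\mathcal LK=0$. As $\mathcal L$ is self-adjoint, its values are symmetric matrices. Expanding $W(I+sZ)\ge c\,d(I+sZ)^2$ at $s=0$ gives $Q_3(Z)\ge2c|\operatorname{sym}Z|^2$, and hence
$$Q_2(Y)\ge2c|\operatorname{sym}Y|^2.\tag{11}$$
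Let $E(F)=\frac12(F^TF-I)$.

**Lemma 4.**

*(a) $|DW(F)|\le Cd(F)$, and $DW(F):KF=0$ for every skew $K$.*

*(b) For every $\eta>0$ there is $C_\eta$ such that, for all $F$,*
$$|DW(F)-\mathcal LE(F)|\le\big(\eta+C_\eta|F-I|\big)\,d(F).$$

*(c) If $(\mathcal LG)e_3=0$, then $(\mathcal LG)''=\mathcal L_2G''$.*

*Proof.* (a) The bound holds near $SO(3)$ because $DW$ is $C^1$ there and vanishes on $SO(3)$. Elsewhere it follows from the growth condition. For the identity, differentiate $W(e^{sK}F)=W(F)$ at $s=0$.

(b) Write $F=R+Z$ with $R\in SO(3)$ and $|Z|=d(F)\le|F-I|$. Then $E(F)=\operatorname{sym}(R^TZ)+\frac12Z^TZ$, so
$$|\mathcal LE(F)-\mathcal LZ|\le C|F-I|\,d(F).$$
Since $DW(R)=0$ and $D^2W$ is continuous at $I$, there is $r>0$ such that $|DW(F)-\mathcal LZ|\le\eta\,d(F)$ whenever $|F-I|\le r$. For all other $F$, part (a) gives $|DW(F)-\mathcal LZ|\le Cd(F)\le Cr^{-1}|F-I|\,d(F)$.

(c) The third row and column of the symmetric matrix $\mathcal LG$ vanish. So for all $Z$,
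$$Q_3(G+Z)=Q_3(G)+2(\mathcal LG)'':Z''+Q_3(Z).$$
Minimizing over $Z$ with $Z''=Y$ gives $Q_2(G''+Y)=Q_3(G)+2(\mathcal LG)'':Y+Q_2(Y)$. Now compare the terms linear in $Y$. ∎

## 6. Proof of the theorem

Fix a sequence $h\to0$. By a diagonal argument we may assume $T<\infty$. Define $F^h=\nabla_hy^h$, $U^h$ and $H^h$ from $\xi^h$ as in Section 4. The scaled velocity and stress are
$$V^h=\partial_ty^h/\delta,\qquad\Sigma^h=DW(F^h)/\varepsilon.$$

### Step 1: bounds

Dividing (2) by $\varepsilon^2$ gives
$$\tfrac12\|V^h(t)\|^2+\varepsilon^{-2}\int_\Omega W(F^h(t))\le C+\int_0^t\|g\|\,\|V^h\|.$$
By Gronwall's inequality and Lemma 4(a),
$$\|V^h(t)\|+\varepsilon^{-1}\|d(F^h(t))\|+\|\Sigma^h(t)\|\le C\tag{12}$$
for a.e. $t$ and for $t=0$.

The map $y^h$ is continuous in $L^2$ and essentially bounded in $H^1$, hence weakly continuous in $H^1$. So $\xi^h(t)$ is admissible for every $t$, including $t=0$. Thus Proposition 3 applies, with a single constant $M$, at every time in a set $\mathcal T\subset[0,T]$ of full measure that contains $0$. Part (a) and Poincaré's inequality give
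$$\|U^h(t)\|_{H^1}+\|H^h(t)\|+h^{-1}\|\operatorname{sym}H^h(t)\|\le C\qquad(t\in\mathcal T).\tag{13}$$
In the periodic case this uses that the mean of $U^h$ is bounded. Indeed, $(U^h)'$ and $U_3^h(0)$ have mean zero, and $\partial_tU_3^h=V_3^h$. The first assertion of the theorem follows, because
$$y^h-c^h-(x',0)=\big(\varepsilon(U^h)',\ \delta U_3^h+hx_3\big).$$

Similarly, $V^h$ is continuous in $H^{-1}$ and essentially bounded in $L^2$, hence weakly continuous in $L^2$. We may therefore integrate (1). For every $t$ and every admissible $\Phi$,
$$\int_\Omega\big(V^h(t)-V^h(0)\big)\cdot\Phi+\frac1h\int_0^t\!\!\int_\Omega\Sigma^h:\nabla_h\Phi=\int_0^t\!\!\int_\Omega g\,\Phi_3.\tag{14}$$

### Step 2: compactness

We have $\partial_tv^h=\int V_3^h\,dx_3$. By (12) and (13), the maps $v^h:[0,T]\to L^2(\omega)$ are uniformly Lipschitz and take values in a fixed closed ball of $H^1(\omega)$. By Rellich and Arzelà–Ascoli, a subsequence converges in $C([0,T];L^2)$ to some $v$. Passing to a further subsequence, we have
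$$\partial_tv^h\overset*\rightharpoonup\partial_tv,\qquad h^{-1}\operatorname{sym}H^h\overset*\rightharpoonup S,\qquad\Sigma^h\overset*\rightharpoonup\Sigma\qquad\text{in }L^\infty(0,T;L^2),$$
as well as $U^h\overset*\rightharpoonup U$ in $L^\infty(0,T;H^1)$ and $\partial_tv^h(0)\rightharpoonup v_1$ in $L^2$. In particular, $u^h\overset*\rightharpoonup u:=\int U'\,dx_3$ in $L^\infty(0,T;X_1^2)$.

Now apply Proposition 3(b) at each $t\in\mathcal T$. No further subsequence is needed. It gives $v\in L^\infty(0,T;X_2)$ and $H^h(t)\to A(v(t))$ in $L^2(\Omega)$. At $t=0$, the last row of (8) shows that $v^h(0)\to v(0)$ in $H^1(\omega)$. By dominated convergence,
$$H^h\to A(v)\quad\text{strongly in }L^2((0,T)\times\Omega).\tag{15}$$
The last column of (8) then gives $\partial_3U'=-\nabla v$. Hence
$$U'=u-x_3\nabla v,\qquad S''=\operatorname{sym}\nabla'U'=\operatorname{sym}\nabla u-x_3\nabla^2v.$$

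### Step 3: the limit stress

By (15),
$$\frac{E(F^h)}\varepsilon=\frac{\operatorname{sym}H^h}h+\frac\delta{2h}(H^h)^TH^h\ \rightharpoonup\ G:=S-\frac\lambda2A(v)^2$$
weakly in $L^1((0,T)\times\Omega)$. By Lemma 4(b), (12) and (13), the $L^1$ norm of $\Sigma^h-\mathcal LE(F^h)/\varepsilon$ is at most $C(\eta+C_\eta\delta)$ for every $\eta>0$. Therefore $\Sigma=\mathcal LG$.

In (14), take $\Phi(x)=\int_0^{x_3}\Psi(x',s)\,ds$ with $\Psi\in C_c^\infty(\Omega;\mathbb R^3)$. Multiply by $h^2$ and let $h\to0$. This gives $\int_0^t\int_\Omega\Sigma e_3\cdot\Psi=0$ for all $t$ and $\Psi$. So the third column of $\Sigma$ vanishes, and by symmetry so does its third row. Lemma 4(c) and (9) give
$$\Sigma''=\mathcal L_2G''=N-x_3\,\mathcal L_2\nabla^2v.\tag{16}$$

### Step 4: the in-plane equation

In (14), take $\Phi=(\psi(x'),0)$ with $\psi\in X_1^2$. Multiply by $h$ and let $h\to0$. By (16), $\int_0^t\int_\omega N:\nabla\psi=0$ for all $t$. Since $X_1$ is separable, for a.e. $t$ we have
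$$\int_\omega N(t):\nabla\psi=0\quad\text{for all }\psi\in X_1^2.$$
This is the second equation of (3).

If $\alpha>3$, choose $\psi=u(t)$. By (11), $\operatorname{sym}\nabla u(t)=0$. As $u(t)$ either has zero trace or is periodic with mean zero, it follows that $u=0$.

### Step 5: the plate equation and the initial velocity

Let $\phi(x')$ be smooth, and compactly supported or periodic according to the case. Take $\Phi=(-hx_3\nabla\phi,\ \phi)$ in (14). Then
$$\nabla_h\Phi=A(\phi)-hx_3\begin{pmatrix}\nabla^2\phi&0\\0&0\end{pmatrix}.$$
Since $A(\phi)$ is skew, Lemma 4(a) gives $\Sigma^h:A(\phi)(I+\delta H^h)=0$. This removes the singular factor $1/h$:
$$\frac1h\,\Sigma^h:\nabla_h\Phi=-x_3\,(\Sigma^h)'':\nabla^2\phi-\frac\delta h\,\Sigma^h:A(\phi)H^h.\tag{17}$$
In the last term, $\Sigma^h$ converges weakly and $H^h$ strongly in $L^2((0,T)\times\Omega)$. The first term of (14) equals $\int_\omega(\partial_tv^h(t)-\partial_tv^h(0))\phi+O(h)$. So every term of (14) converges weakly* in $L^\infty(0,T)$. Using (9) and (16), we obtain
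$$\int_\omega\big(\partial_tv(t)-v_1\big)\phi=\int_0^tf(s)[\phi]\,ds\quad\text{for a.e. }t,$$
where
$$f[\phi]=\int_\omega\Big(g\phi-\tfrac1{12}\mathcal L_2\nabla^2v:\nabla^2\phi-\lambda N:\nabla v\otimes\nabla\phi\Big).$$

The embedding $H^2(\omega)\subset W^{1,4}(\omega)$ shows that $f\in L^2(0,T;X_2^*)$. Letting $\phi$ run through a countable set of test functions dense in $X_2$, we conclude that
$$\partial_tv(t)=v_1+\int_0^tf(s)\,ds\quad\text{in }X_2^*.$$
Thus $\partial_tv\in C([0,T];X_2^*)$, $\partial_tv(0)=v_1$, and $\partial_t^2v=f$. Consequently
$$\int_0^{T'}\!\!\int_\omega\partial_tv\,\partial_t\phi+\int_0^{T'}f(t)[\phi(t)]\,dt=0$$
for all $\phi\in C_c^\infty((0,T');X_2)$, and by density for all $\phi\in L^2(0,T';X_2)\cap H^1_0(0,T';L^2)$. This is the first equation of (3), and the theorem is proved. ∎
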